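# Local $L$-factors from a Kazhdan–Lusztig recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov, Braverman, Finkelberg and Kazhdan defined a space of test functions on $G(\mathbb F_q((t)))$ by fusion and proved that its Iwahori part computes Langlands' local $L$-factors. Their proof uses iterated nearby cycles and the coherent realization of the affine Hecke category. We prove the same theorem, including the $K$-theoretic description of the space, without either tool. A point count on $\mathbb G_m$ shows that the fusion functions form the Kazhdan–Lusztig basis for the bar involution twisted by a $\gamma$-factor. We find the span of this basis by factoring the $\gamma$-factor in Lusztig's asymptotic algebra.

## 1. Statement

### 1.1. The fusion space

Let $k=\mathbb F_q$, $\mathsf O=k[[t]]$ and $\mathsf F=k((t))$. Fix $\overline{\mathbb Q}_l\cong\mathbb C$. Let $G\supset B=TN$ be a split connected reductive group over $k$ with a Borel subgroup. Write $I$ for the Iwahori subgroup, $W$ for the extended affine Weyl group, $|w|$ for length, $2\delta$ for the sum of the positive roots, and $\check G$ for the dual group.

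Let $(\rho,V)$ be a representation of $\check G$. Let $\chi$ be a nontrivial character of $G$ whose dual cocharacter $\check\chi$ has only positive weights on $V$. Put $\deg g=\operatorname{val}\chi(g)$ and $X=q^{-s}$. Let $H$ be the Iwahori–Hecke algebra, with $\operatorname{vol}I=1$, and let $\widehat H$ be its completion in the direction $\deg\to+\infty$.

We normalize the intersection complex of an $r$-dimensional Schubert variety to be generically $\overline{\mathbb Q}_l(r/2)$, in degree $0$. This gives complexes $\mathrm{IC}_w$ on the affine flag variety $\mathrm{Fl}$ and Satake sheaves $\mathrm{IC}_U$, for $U\in\operatorname{Rep}\check G$, on the affine Grassmannian $\mathrm{Gr}$.

Let $\mathrm{Div}_n$ be the space of effective divisors of degree $n$ on $\mathbb A^1$. Let $\mathcal Y_n$ classify a divisor $D\in\mathrm{Div}_n$, a $G$-bundle on $\mathbb A^1$ trivialized off $D\cup\{0\}$, and a $B$-reduction at $0$. Write $i:\mathrm{Fl}\to\mathcal Y_n$ for the fibre over $n\cdot0$.

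Over the locus of $n$ distinct nonzero points, the geometric fibres are $\mathrm{Fl}\times\mathrm{Gr}^n$. There $\mathrm{IC}_w\boxtimes\mathrm{IC}_V^{\boxtimes n}$ descends, by permutation of the factors, to a sum of shifted perverse sheaves. Let $\mathcal F_{w,n}$ be its intermediate extension to $\mathcal Y_n$. Let $f_{w,n}$ be the trace function of the $I$-equivariant complex $i^*\mathcal F_{w,n}$, and put
$$f_w=\sum_{n\ge0}f_{w,n},\qquad \mathcal S(I)=\operatorname{span}\{f_w:w\in W\}.$$
The function $f_{w,0}$ is the Kazhdan–Lusztig basis element $C_w$, and $f_{w,n}$ is supported in degrees $\ge\deg w+n$. So the $f_w$ lie in $\widehat H$ and are linearly independent. Omitting the $B$-reduction and replacing $\mathrm{IC}_w$ by irreducible Satake sheaves defines $\mathcal S(G(\mathsf O))$.

These are the spaces $\mathcal S_\rho(G,K)$ of [BBFK], up to a sign character. The perverse normalization used there multiplies every function by the character $\mathrm{sgn}$ of $G(\mathsf F)$ with $\mathrm{sgn}(t^\lambda)=(-1)^{\langle2\delta,\lambda\rangle}$. This is why their statement has $\pi\otimes\mathrm{sgn}$ where ours has $\pi$.

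### 1.2. The theorem

A *parameter* is a pair $(x,\tau)$ of the following kind. The element $x\in\operatorname{Lie}\check G$ is nilpotent, and is completed to a homomorphism $SL_2\to\check G$ whose diagonal cocharacter $\eta$ satisfies $\operatorname{Ad}\eta(z)x=z^2x$. The element $\tau\in\check G$ is semisimple and commutes with this $SL_2$. Write $V=\bigoplus_jV_j\otimes\operatorname{Sym}^j\mathbb C^2$ and put
$$\ell_{x,\tau}=\det\bigl(1-uv^{-1}\tau\eta(v)\mid V/xV\bigr)=\prod_j\det\bigl(1-uv^{-j-1}\tau\mid V_j\bigr).\tag{1}$$
An irreducible representation $\pi$ with $\pi^I\ne0$ has a Langlands parameter $(x,\tau)$ [KL87, Re]. Its $L$-factor is
$$L(s,\pi,\rho)=\ell_{x,\check\chi(X)\tau}^{-1}\big|_{u=v=\sqrt q}.$$

Let $\mathrm{St}$ be the Steinberg variety of triples $(x,\mathfrak b_1,\mathfrak b_2)$. Let $Z\subset\mathrm{St}\times V^*$ be the locus where $x$ kills the vector in $V^*$. The group $\check G\times\mathbb C^\times$ acts on both, with $z\in\mathbb C^\times$ acting only by $x\mapsto z^{-2}x$. Write $\mathbf K$ for the complexified Grothendieck group of equivariant coherent sheaves. It is a module over $\mathcal A=\mathbb C[v^{\pm1}]$, where $v$ is the character $z$.

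**Theorem A** ([BBFK, Theorems 2.5.4, 2.5.5 and 4.6.1]). *Let $K=G(\mathsf O)$ or $K=I$, and let $\pi$ be irreducible with $\pi^K\neq0$.*

1. *$\mathcal S(K)$ contains the Hecke algebra $H(G,K)$.*
2. *For $f\in\mathcal S(K)$ and a bi-$K$-invariant matrix coefficient $c$ of $\pi$, the integral $\int_{G(\mathsf F)}f(g)c(g)|\chi(g)|^s\,dg$ converges absolutely for $\operatorname{Re}s\gg0$ and is rational in $X$.*
3. *These integrals generate the fractional ideal $L(s,\pi,\rho)\,\mathbb C[X^{\pm1}]$. For $K=I$, the set of integrals is exactly $L(s,\pi,\rho)\,\mathbb C[X^{\pm d}]$, where $d\mathbb Z=\deg G(\mathsf F)$.*
4. *$\mathcal S(G(\mathsf O))=f_\rho*H(G,G(\mathsf O))$, where $f_\rho$ has Satake transform $\operatorname{Sym}V$.*
5. *Push-forward to $\mathrm{St}$ gives an isomorphism of $H$-bimodules $\mathbf K(Z)|_{v=\sqrt q}\xrightarrow{\sim}\mathcal S(I)\subset\widehat H$.*

The phrase "is a fractional ideal" in [BBFK] has to be read as in part 3, since every integral is a function of $X^d$.

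### 1.3. Previous work and what is new

To my knowledge, the only previous proof is that of [BBFK]. It first computes $i^!\mathcal F_{w,n}$ as an explicit complex, using central sheaves, the commutation of iterated nearby cycles [AR], and $n$-fold Beilinson gluing. It then transports this complex through Bezrukavnikov's equivalence [Be]. Finally it analyzes the result using the noncommutative Springer resolution [BM] and perverse coherent sheaves. Recent work such as [Sch] constructs Schwartz spaces spectrally, starting from the local Langlands correspondence, which is a different problem.

The proof below uses none of this machinery, because it never computes the complex. It determines the trace function from two properties.

Let $\mathcal H$ be the affine Hecke algebra over $\mathcal A$, so that $H=\mathcal H|_{v=\sqrt q}$. Its Kazhdan–Lusztig basis is $C_w=v^{-|w|}\sum_yP_{y,w}(v^2)T_y$. Put $\mathcal H_-=\bigoplus_wv^{-1}\mathbb C[v^{-1}]C_w$. The bar involution of $\mathcal H((u))$ is $\mathbb C$-linear, fixes $u$ and each $C_w$, and inverts $v$.

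Let $\theta_\lambda$ be the Bernstein elements, with $\theta_\lambda=v^{-|t^\lambda|}T_{t^\lambda}$ for dominant $\lambda$. Define central elements
$$\Delta(u)=\prod_\mu(1-u\theta_\mu),\qquad\gamma=\frac{\Delta(uv)}{\Delta(uv^{-1})}\in1+u\mathcal H[[u]],$$
where $\mu$ runs over the weights of $V$ with multiplicity. Let $\phi:\mathcal H\to J[v^{\pm1}]$ be Lusztig's map to the asymptotic algebra (§3).

**Theorem B.** *For each $w$ there is a unique $F_w\in C_w+u\mathcal H_-[[u]]$ with $F_w=\gamma\overline{F_w}$. It specializes to $f_w$ at $u=v=\sqrt q$. There is a central polynomial $\ell\in J[v^{-1},uv^{-1}]$ with $\phi(\gamma)=\bar\ell/\ell$ such that the $F_w$ form an $\mathcal A[u^{\pm1}]$-basis of*
$$M=\{f\in\mathcal H((u)):\ \ell\,\phi(f)\in J[v^{\pm1},u^{\pm1}]\}.$$

Theorem B and the resulting proof of Theorem A are the contribution of this paper. The inputs are geometric Satake, weights, Braden's theorem, and results of Kazhdan and Lusztig on $\mathcal H$ that do not involve $\rho$. We do not reprove the categorical statements that serve as intermediate steps in [BBFK].

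Several ideas are borrowed. Combining hyperbolic localization with factorization follows [MV, BFGM, SW]. Kazhdan–Lusztig bases and the algebra $J$ were related to other Schwartz spaces in [BK1, BK2]. The variety $Z$ and its filtration by nilpotent orbits come from [BBFK].

## 2. The functional equation

We first recall the standard model of the universal principal series. For $h\in H$ put
$$\operatorname{ct}(h)=\sum_{y\in W}\Bigl(\sum_{g\in N(\mathsf F)yI/I}h(g)\Bigr)y\in\mathbb C[W].$$
Let $e^\lambda$ act on $\mathbb C[W]$ by $y\mapsto q^{\langle\delta,\lambda\rangle}t^\lambda y$.

**Lemma 1.** *The map $\operatorname{ct}$ is injective, and $\operatorname{ct}(\theta_\lambda h)=e^\lambda\operatorname{ct}(h)$.*

*Proof.* For dominant $\lambda$, the set $It^\lambda I/I$ consists of $q^{2\langle\delta,\lambda\rangle}$ cosets $nt^\lambda I$ with $n\in N(\mathsf O)$. Thus $T_{t^\lambda}h$ is a sum of that many left translates of $h$, each with constant term $t^\lambda\operatorname{ct}(h)$. This proves the formula for dominant $\lambda$, hence for all $\lambda$.

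For $w$ in the finite Weyl group, $\operatorname{ct}(T_w)=q^{|w|}w$. So $\operatorname{ct}$ sends the basis $\theta_\lambda T_w$ to nonzero multiples of the basis $t^\lambda w$. ∎

To record Frobenius eigenvalues, let $\mathcal R$ be the group algebra of $\mathbb C^\times$, and embed $\mathcal A$ in it by $v=[\sqrt q]$. The complexified Grothendieck group of $I$-equivariant Weil complexes on $\mathrm{Fl}$ is $\mathcal H_{\mathcal R}=\mathcal H\otimes_{\mathcal A}\mathcal R$, with $[\mathrm{IC}_w]=C_w$. Verdier duality is the bar involution, extended by $[\alpha]\mapsto[\alpha^{-1}]$.

Taking trace functions over $\mathbb F_{q^r}$ is the specialization $[\alpha]\mapsto\alpha^r$ [KL80]. These specializations are jointly injective. Let $\mathcal H_{\mathcal R,-}$ be the span of the $[\alpha]C_y$ with $|\alpha|<1$.

Fix $w$, put $\mathcal F_n=\mathcal F_{w,n}(n/2)$, and define
$$F_w=\sum_{n\ge0}[i^*\mathcal F_n]\,u^n\in\mathcal H_{\mathcal R}[[u]].$$
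Its trace function over $k$, evaluated at $u=\sqrt q$, is $f_w$.

**Proposition 2.** *$F_w$ is the unique element of $C_w+\mathcal H_{\mathcal R,-}((u))$ satisfying $F=\gamma\bar F$.*

*Proof.* **Uniqueness.** The lowest coefficient of a difference of two solutions is bar-invariant and lies in $\mathcal H_{\mathcal R,-}$. Hence it is zero.

**Weights.** Decompose $V$ into irreducibles. This writes $\mathcal F_n$ as a sum of shifts of self-dual perverse sheaves $\mathcal P$, each pure of weight $0$. Hence $[i^!\mathcal F_n]=\overline{[i^*\mathcal F_n]}$.

For $n>0$, the complex $i^*\mathcal P$ has weights $\le0$. It lies in perverse degrees $\le-1$, because $\mathcal P$ is an intermediate extension. So its perverse cohomology sheaves have weights $\le-1$ [BBD, 5.4.1]. Thus $F_w\in C_w+u\mathcal H_{\mathcal R,-}[[u]]$.

It remains to prove $\overline{F_w}=\gamma^{-1}F_w$ on trace functions. We do this over $k$; the same argument applies over each finite extension.

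**The costalk as a sum over divisors.** Suppose $\mathbb G_m$ acts locally linearly on a variety $Y$. Let $Y^0$ be the fixed locus, and let $Y\xleftarrow{p_\pm}Y^\pm\xrightarrow{r_\pm}Y^0$ be the attractor and the repeller. Braden's theorem [Br, Ri] says that, on equivariant complexes,
$$\mathrm{CT}:=r_{+!}\,p_+^*\ \cong\ r_{-*}\,p_-^!.\tag{2}$$
We apply it twice.

Let $Y$ be the support of $\mathcal F_n$. It is projective over $\mathrm{Div}_n$. First let $\mathbb G_m$ change the trivialization through a regular dominant cocharacter of $T$. Each geometric fibre of $\mathcal Y_n$ is a product of $\mathrm{Fl}$ and copies of $\mathrm{Gr}$. Its fixed points are isolated, and their attracting sets are the products of orbits of the loop groups of $N$. So $Y^0$ is finite over $\mathrm{Div}_n$, and on $\mathrm{Fl}$ the functor $\mathrm{CT}$ induces $\operatorname{ct}$. By base change for the right side of (2), $\mathrm{CT}$ commutes with $i^!$.

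Next let $\mathbb G_m$ scale $\mathbb A^1$. This action commutes with the first, and $\mathcal F_n$ is equivariant for it. It contracts $\mathrm{Div}_n$ to $n\cdot0$. The reduced coordinate ring of $Y^0$ is finite over $k[\mathrm{Div}_n]$, so it is also nonnegatively graded. Hence the action contracts $Y^0$ onto its central fibre, by a map $\kappa:Y^0\to W$. For this action, (2) reads $\kappa_!\cong i^!$. The trace formula gives
$$\operatorname{ct}[i^!\mathcal F_n]=\sum_{p\in Y^0(k)}\operatorname{tr}\bigl(\mathrm{Fr},\mathrm{CT}(\mathcal F_n)_p\bigr)\,\kappa(p).\tag{3}$$

**Evaluating the sum.** A point $p\in Y^0(k)$ lies over a divisor $D=m\cdot0+\sum_bn_bb$, where $b$ runs over closed points of $\mathbb G_m$, of degree $d_b$. The point is given by an element $y\in W$ and cocharacters $\lambda_b$. It is represented by the rational map $\prod_bP_b(t)^{\lambda_b}\cdot y$, where $P_b$ is the monic polynomial of $b$. Scaling the roots to zero gives
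$$\kappa(p)=t^{\sum_bd_b\lambda_b}\,y.$$

Étale locally near $D$, both $\mathcal Y_n$ and $\mathcal F_{w,n}$ are external products over the points of $D\cup\{0\}$. At $b$, the fusion product [MV, §5] identifies the factor with the $S_{n_b}$-invariants in $\mathrm{IC}_V^{*n_b}$. This is $\mathrm{IC}_{\operatorname{Sym}^{n_b}V}$, up to even shifts of its summands. No signs occur, because our Satake sheaves have cohomology in even degrees. So on the fibre over $D$, the trace function of $\mathcal F_{w,n}$ is the product of $f_{w,m}$ and the trace functions of the $\mathrm{IC}_{\operatorname{Sym}^{n_b}V}$.

By the Satake isomorphism, the trace function of $\mathrm{IC}_U$ at $b$, summed over the attracting set of $\lambda$, equals $q^{d_b\langle\delta,\lambda\rangle}\dim U_\lambda$. Multiply (3) by $u^n$ and sum over $n$. The result is an Euler product:
$$\operatorname{ct}(\overline{F_w})=\prod_\mu\prod_b\Bigl(1-(uq^{-1/2}e^\mu)^{d_b}\Bigr)^{-1}\operatorname{ct}(F_w)=\prod_\mu\frac{1-uq^{-1/2}e^\mu}{1-uq^{1/2}e^\mu}\,\operatorname{ct}(F_w).$$
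The second equality holds because the zeta function of $\mathbb G_m$ is $(1-z)/(1-qz)$. By Lemma 1, this says $\overline{F_w}=\gamma^{-1}F_w$. ∎

The rest of the Iwahori case uses no constructible sheaves.

## 3. Classical facts about the Hecke algebra

Until §5.3, assume that $\check G$ has simply connected derived group. Our normalizations are those of [Xi].

### 3.1. Standard modules

Convolution on $\mathrm{St}\subset T^*\mathcal B\times T^*\mathcal B$, where $\mathcal B$ is the flag variety of $\check G$, gives an isomorphism $\mathbf K(\mathrm{St})\cong\mathcal H$ [KL87; CG, Theorem 7.2.5]. We normalize it so that tensoring with $U$ is multiplication by $\sum_\lambda\dim U_\lambda\,\theta_\lambda$. The grading by $\deg$ is then the grading by weights of $\check\chi$.

For a parameter $(x,\tau)$, let $S$ be the closed subgroup of $\check G\times\mathbb C^\times$ generated by the elements $(\tau\eta(z),z)$. It acts on the Springer fibre $\mathcal B_x$. Evaluation at $(\tau\eta(v),v)$ maps its representation ring $R(S)$ to $\mathcal A$. The *standard module*
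$$E_{x,\tau}=K^S(\mathcal B_x)\otimes_{R(S)}\mathcal A$$
is an $\mathcal H$-module under convolution, free of finite rank over $\mathcal A$. Its central character is $\tau\eta(v)$. We call $\dim\mathcal B_x$ its *level*.

For an invariant set $\Omega$ of nilpotent elements, write $\mathrm{St}_\Omega$ and $Z_\Omega$ for its preimages. We use two results of Kazhdan and Lusztig.

**(K1)** Let $\Omega$ be closed and let $O$ be an orbit open in $\Omega$. A class in $\mathbf K(\mathrm{St}_\Omega)$ kills every $E_{x,\tau}$ with $x\in O$ if and only if its restriction to $\mathrm{St}_O$ is zero. See [KL87, 5.3, 5.6, 5.9, 5.13], and [Xi, §§2.1, 2.2, 2.5] for the formulation with coherent sheaves.

**(K2)** If $\pi$ has parameter $(x,\tau)$, then $\pi^I$ is a quotient of $E_{x,\tau}|_{v=\sqrt q}$, and it is not killed by $\mathbf K(\mathrm{St}_{\overline{\check Gx}})$. See [KL87, §5 and Theorem 7.12]. The unramified twist $\pi\otimes X^{\deg}$ has parameter $(x,\check\chi(X)\tau)$.

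### 3.2. The asymptotic algebra

Lusztig [L1, L2] defines a bounded function $\mathbf a:W\to\mathbb Z_{\ge0}$, unchanged under multiplication by elements of length zero. The $C_w$ with $\mathbf a(w)\ge a$ span a two-sided ideal $\mathcal H^{\ge a}$. He also defines a $\mathbb C$-algebra $J=\prod_aJ^a$, where $J^a$ has basis $\{t_w:\mathbf a(w)=a\}$ and unit $1_a$. We let bar act on $J[v^{\pm1}]$ by inverting $v$.

**(J1)** There is a unital $\mathcal A$-algebra homomorphism $\phi=(\phi_a):\mathcal H\to\prod_aJ^a[v^{\pm1}]$ that commutes with bar. It satisfies $\phi_a(\mathcal H^{\ge a+1})=0$ and
$$\phi_a(C_w)=v^a\,1_at_w+(\text{lower powers of }v).$$
See [L2, §2].

**(J2)** After extending scalars to $\mathbb C(v)$, each standard module of level $a$ is the pull-back under $\phi_a$ of a direct sum of simple $J^a$-modules. Every simple $J^a$-module occurs in this way. See [L4, Theorems 4.2 and 4.8].

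Let $\deg_v$ denote the highest power of $v$ that occurs, in the basis $C_w$ or $t_w$. Comparing leading terms in (J1) gives
$$\deg_v\phi(h)\ge\deg_vh\qquad(h\in\mathcal H),\tag{4}$$
$$\deg_v\phi_a(h)=a+\deg_v(h\bmod\mathcal H^{\ge a+1})\qquad(h\in\mathcal H^{\ge a}).\tag{5}$$
In particular, $\phi$ is injective, and $\phi_a$ is injective on $\mathcal H^{\ge a}/\mathcal H^{\ge a+1}$.

We also use the known fact that **simple modules separate the elements of $J$**. Here is the reason. The algebra $J$ has a conjugate-linear anti-involution $t_w^*=t_{w^{-1}}$ and a linear form $\epsilon$ with $\epsilon(t_y^*t_w)=\delta_{y,w}$ [L2]. So $j\ne0$ implies $j^*j\ne0$, and by repeated squaring $j^*j$ is not nilpotent. But the Jacobson radical of a $\mathbb C$-algebra of countable dimension is nil, by Amitsur's theorem. Hence the radical of $J$ is zero.

Together with (J2), this lets us check identities in $J^a[v^{\pm1}]$ on the standard modules of level $a$.

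Let $\mathcal N_a$ be the closed set of nilpotent $x$ with $\dim\mathcal B_x\ge a$. Since $2\dim\mathcal B_x$ is the codimension of the orbit of $x$, each orbit in $\mathcal N_a\setminus\mathcal N_{a+1}$ is open in $\mathcal N_a$. The next lemma is a coarse form of the main theorem of [Xi]. Unlike that theorem, it needs no comparison between the orders on cells and on orbits.

**Lemma 3.** *The image of $\mathbf K(\mathrm{St}_{\mathcal N_a})$ in $\mathcal H$ is $\mathcal H^{\ge a}$, and $\mathbf K(\mathrm{St}_{\mathcal N_a\setminus\mathcal N_{a+1}})\cong\mathcal H^{\ge a}/\mathcal H^{\ge a+1}$.*

*Proof.* The first claim is clear for $a=0$. Assume it for $a$, and let $\xi\in\mathbf K(\mathrm{St}_{\mathcal N_a})$. By (K1) and the localization sequence, $\xi$ comes from $\mathrm{St}_{\mathcal N_{a+1}}$ if and only if it kills the standard modules of level $a$. This holds if and only if $\phi_a(\xi)=0$, which by (5) means that $\xi$ maps into $\mathcal H^{\ge a+1}$. This proves the second claim for $a$ and the first for $a+1$. ∎

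## 4. Solving the functional equation

**Lemma 4.** *There is a central element $\ell\in J[v^{-1},uv^{-1}]$, with $\ell\equiv1\pmod u$, that acts on each $E_{x,\tau}\otimes\mathbb C(v)$ by $\ell_{x,\tau}$. It satisfies $\phi(\gamma)=\bar\ell/\ell$.*

*Proof.* The eigenvalues of $\eta(v)$ on $\operatorname{Sym}^j\mathbb C^2$ are $v^j,v^{j-2},\dots,v^{-j}$. So the scalar by which $\gamma$ acts on $E_{x,\tau}$ telescopes to
$$\prod_j\frac{\det(1-uv^{j+1}\tau\mid V_j)}{\det(1-uv^{-j-1}\tau\mid V_j)}=\frac{\overline{\ell_{x,\tau}}}{\ell_{x,\tau}}.$$
Let $\nu$ be the part of $\log\phi(\gamma)\in uJ[v^{\pm1}][[u]]$ with negative powers of $v$, and put $\ell=\exp(-\nu)$. The series $\log\ell_{x,\tau}$ involves only negative powers of $v$. Hence $\ell$ acts by $\ell_{x,\tau}$ on each simple $J$-module occurring in $E_{x,\tau}$.

Since simple modules separate elements, $\ell$ is central and $\phi(\gamma)=\bar\ell/\ell$. For the same reason, (1) shows that the coefficient of $u^nv^i$ in $\ell$ vanishes unless $n\le\dim V$ and $i\le-n$. ∎

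Put $\Phi(f)=\ell\phi(f)$, with components $\Phi_a$, and define $M$ as in Theorem B. Three properties follow at once.

**(M1)** $M$ is an $\mathcal H[u^{\pm1}]$-bimodule containing $\mathcal H$. Indeed, $\ell$ is a central polynomial.

**(M2)** The map $\iota(f)=\gamma\bar f$ satisfies $\Phi(\iota f)=\overline{\Phi(f)}$. So $\iota$ is an involution of $M$.

**(M3)** Each $f\in M$ has only finitely many terms $v^iu^nC_y$ with $i\ge0$. Indeed, the coefficient of $u^n$ in $\phi(f)=\ell^{-1}\Phi(f)$ has $v$-degree at most $\mathrm{const}-n$, and (4) applies.

Let $M^{\ge a}=M\cap\mathcal H^{\ge a}((u))$. If $\mathbf a(w)=a$, a *lift of $w$* is an element $f\in M^{\ge a}$ with
$$\Phi_a(f)=\phi_a(C_w).$$
Equivalently, $f$ acts as $\ell_{x,\tau}^{-1}C_w$ on every standard module of level $a$.

**Lemma 5.** *Any family $(g_w)_{w\in W}$ of lifts is an $\mathcal A[u^{\pm1}]$-basis of $M$.*

*Proof.* By (5), $Q=\phi_a(\mathcal H^{\ge a})$ has $\mathcal A$-basis $\{\phi_a(C_w):\mathbf a(w)=a\}$. Since $\ell^{-1}\phi_a(C_w)=\phi_a(g_w)$, multiplication by $\ell^{-1}$ preserves $Q((u))$. It is bijective there, because $\ell\equiv1\pmod u$.

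Thus $\Phi_a$ maps $M^{\ge a}$ into $Q[u^{\pm1}]$. Its kernel is $M^{\ge a+1}$, and it sends the $g_w$ with $\mathbf a(w)=a$ to a basis. The filtration is finite, so the lemma follows. ∎

Lifts come from $Z$. Enlarge $\check G\times\mathbb C^\times$ by a second factor $\mathbb C^\times$, with character $u$, acting trivially on $\mathrm{St}$. Let the enlarged group act on $V^*$ so that the linear functions form the representation $uv^{-1}V$. The action of §1.2 is the restriction to the subgroup $u=v$.

Write $\mathbf K'$ for $K$-groups equivariant under the enlarged group. Push-forward to $\mathrm{St}$, decomposed by $u$-weight, defines an $\mathcal A[u^{\pm1}]$-linear map
$$\varsigma:\mathbf K'(Z)\to\mathcal H((u)).$$
By the projection formula, it commutes with convolution by $\mathcal H$ on either side.

**Proposition 6.** *The map $\varsigma$ is an isomorphism onto $M$, and every $w$ has a lift. Moreover,*
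$$M\subset\Delta(uv^{-1})^{-1}\,\mathcal H[u^{\pm1}].\tag{6}$$

*Proof.* Let $p$ be the projection of an equivariant vector bundle whose sheaf $\mathcal U$ of linear functions has $u$-weight $1$. By the Thom isomorphism, every class on the total space is a pull-back $p^*\xi$. Its push-forward is $\xi\otimes\operatorname{Sym}\mathcal U$. We apply this to three bundles.

*The bundle $\mathrm{St}\times V^*$.* For a sheaf $\mathcal E$ on $Z$, we find that $\Delta(uv^{-1})\varsigma(\mathcal E)$ is a Laurent polynomial in $u$. Let $n_0$ bound its exponents from above.

*The bundle $\mathcal B_x\times\ker(x|V^*)$.* Convolve $\mathcal E$ with a sheaf $\mathcal G$ on $\mathcal B_x$, keeping $V^*$ as a parameter. The result is a bounded coherent complex on $T^*\mathcal B\times V^*$, supported on this bundle. Its push-forward along $V^*$ is $\varsigma(\mathcal E)*\mathcal G$. The linear functions on the bundle are $uv^{-1}V/xV$. Hence $\ell_{x,\tau}\,\varsigma(\mathcal E)$ acts on $E_{x,\tau}$ as a Laurent polynomial in $u$.

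Its exponents are at most $n_0$, because $\ell_{x,\tau}$ divides the polynomial by which $\Delta(uv^{-1})$ acts. This bound is independent of $(x,\tau)$. Therefore $\Phi(\varsigma(\mathcal E))$ is a Laurent polynomial, and $\varsigma(\mathcal E)\in M$.

*The bundles $Z_O\to\mathrm{St}_O$, for orbits $O\subset\mathcal N_a\setminus\mathcal N_{a+1}$.* Let $\mathbf a(w)=a$. By Lemma 3, some $\xi_w\in\mathbf K(\mathrm{St}_{\mathcal N_a})$ maps to $C_w$. Pull it back to each $Z_O$, and extend the result from their open union to a class $\zeta_w\in\mathbf K'(Z_{\mathcal N_a})$. Then $\varsigma(\zeta_w)\in M^{\ge a}$. Over $O$, the push-forward of $\zeta_w$ is
$$\xi_w\otimes\operatorname{Sym}(uv^{-1}\operatorname{coker}x).$$

For $x\in O$, convolution with a sheaf on $\mathcal B_x$ is supported over $x$. So the action on $E_{x,\tau}$ of a class on $\mathrm{St}_{\mathcal N_a}$ depends only on its restriction to $\mathrm{St}_O$. For the same reason, twisting by a vector bundle on $O$ multiplies this action by the character of the fibre at $x$. Hence $\varsigma(\zeta_w)$ acts as $\ell_{x,\tau}^{-1}C_w$, and is a lift of $w$.

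Finally, the $\zeta_w$ span $\mathbf K'(Z)$, by Lemma 3, the Thom isomorphism for the $Z_O$, and the localization sequences. By Lemma 5, their images form a basis of $M$. So $\varsigma$ is an isomorphism onto $M$, and the first step gives (6). ∎

**Proposition 7.** *$F_w$ is a lift of $w$. In particular, it has coefficients in $\mathcal H$.*

*Proof.* We use the Kazhdan–Lusztig correction procedure, by descending induction on $a=\mathbf a(w)$.

Let $f$ be a lift of $w$. By (M2), $\iota f$ is also a lift. Replacing $f$ by $(f+\iota f)/2$, we may assume $\iota f=f$.

By (M3), $f-C_w$ has finitely many terms $c\,v^iu^nC_y$ with $i\ge0$. Each of them has $\mathbf a(y)>a$. This follows from (5), since
$$\phi_a(f-C_w)=(\ell^{-1}-1)\,\phi_a(C_w)$$
has $v$-degree less than $a$.

For each such term with $i$ maximal, subtract $c(v^i+v^{-i})u^nF_y$ from $f$ if $i>0$, and subtract $c\,u^nF_y$ if $i=0$. By induction and Proposition 2, the subtracted elements are $\iota$-invariant and lie in $M^{\ge a+1}$. So we again have an $\iota$-invariant lift, and $\deg_v(f-C_w)$ has dropped.

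After finitely many rounds, $f\in C_w+\mathcal H_-((u))$. Then $f=F_w$, by the uniqueness in Proposition 2. ∎

Propositions 2 and 7, with Lemmas 4 and 5, prove Theorem B.

## 5. Proof of Theorem A

### 5.1. The Iwahori case

**Part 1.** Every $\theta_\mu$ with $\mu$ a weight of $V$ has positive degree. So by (6), setting $u=v=\sqrt q$ maps $M$ into $\Delta(1)^{-1}H\subset\widehat H$. By Theorem B, the image is $\mathcal S(I)$. By (M1), this is an $H$-bimodule containing $H$.

**Part 5.** The spanning argument in Proposition 6 also applies to the subgroup $u=v$. So restriction $\mathbf K'(Z)\to\mathbf K(Z)$ is onto, and $\mathbf K(Z)|_{v=\sqrt q}$ is spanned by the images of the classes $\varsigma^{-1}(F_w)$. Push-forward sends these to the basis $f_w$ of $\mathcal S(I)$. Hence it is an isomorphism.

**Convergence.** Matrix coefficients have moderate growth: $|c(g)|\le\mathrm{const}\cdot\|g\|^r$ for some $r$, where $\|\cdot\|$ is a submultiplicative matrix norm on $G(\mathsf F)$. The norm
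$$h\mapsto\int|h(g)|\,\|g\|^r\,|\chi(g)|^{\operatorname{Re}s}\,dg$$
is submultiplicative on $H$. The element $1-\Delta(1)$ is supported in positive degrees, so its norm is less than $1$ for $\operatorname{Re}s\gg0$. The geometric series then gives absolute convergence for all $f\in\Delta(1)^{-1}H$.

**Rationality and part 3.** Let $\pi$ have parameter $(x,\tau)$, and put $a=\dim\mathcal B_x$, $L=L(s,\pi,\rho)$ and $\pi_X=\pi\otimes X^{\deg}$. The zeta integrals of $f$ are the matrix coefficients of $\pi_X(f)$ on $\pi^I$.

By (K2), $\pi_X^I$ is a quotient of $E_{x,\check\chi(X)\tau}|_{v=\sqrt q}$. On $E_{x,\check\chi(X)\tau}$, the series $\ell_{x,\check\chi(X)\tau}F_w$ acts as $\Phi_a(F_w)$. So its action on $\pi_X^I$ is a polynomial in $u$ of degree bounded independently of $X$. Each coefficient is a Laurent polynomial in $X$. Setting $u=\sqrt q$ gives
$$L^{-1}\,\pi_X(f_w)\in\operatorname{End}(\pi^I)[X^{\pm1}].$$
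Thus every zeta integral lies in $L\,\mathbb C[X^{\pm1}]$. It lies in $L\,\mathbb C[X^{\pm d}]$, since both it and $L$ are series in $X^d$.

If $\mathbf a(w)=a$, Proposition 7 gives the exact value
$$\pi_X(f_w)=L\cdot X^{\deg w}\,\pi(C_w).\tag{7}$$
By (K2) and Lemma 3, $\pi^I$ is killed by $\mathcal H^{\ge a+1}$ but not by $\mathcal H^{\ge a}$. So $\pi(C_w)\ne0$ for some $w$ with $\mathbf a(w)=a$.

Choose $\omega\in W$ of length zero and degree $d$. The countably many operators $\pi(C_{\omega^jw})=\pi(T_\omega)^j\pi(C_w)$, for $j\in\mathbb Z$, are all nonzero. So a single matrix coefficient is nonzero on all of them. By (7), its integrals against the $f_{\omega^jw}$ span $L\,\mathbb C[X^{\pm d}]$. This proves parts 2 and 3.

### 5.2. The spherical case

This case is immediate, as in [BBFK]. By the fusion product, the $n$-th function attached to $\mathrm{IC}_U$ has Satake transform $U\otimes\operatorname{Sym}^nV$. This is part 4.

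The function $f_\rho$ is inverse to the element with Satake transform $\det(1-\cdot\mid V)$. This gives part 1, and convergence follows as above.

A spherical $\pi$ has parameter $(0,\tau)$, where $\tau$ is its Satake parameter. So $f_\rho*h$ acts on the spherical line of $\pi_X$ by $L\cdot\pi_X(h)$. Here $\pi_X(h)$ is a Laurent polynomial, equal to $1$ for $h=1$. This proves parts 2 and 3.

### 5.3. Arbitrary $G$

Sections 2 and 5.2 used no hypothesis on $\check G$. For the rest, choose a central isogeny onto $\check G$ from a group with simply connected derived group, and mark the objects attached to that group with a tilde.

The algebras $\widetilde{\mathcal H}$ and $\widetilde J$ are graded by $\widetilde W/W$, the character group of the kernel of the isogeny. The $K$-groups are graded by the action of that kernel. The neutral components are the objects attached to $\check G$. The maps $\phi$ and $\varsigma$ respect the gradings, $\gamma$ and $\ell$ are neutral, and each $F_w$ is homogeneous by uniqueness. Taking neutral components gives Theorem B and Propositions 6 and 7 for $G$. It also gives the surjectivity used in part 5.

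By Reeder's extension of the Kazhdan–Lusztig classification [Re], $\pi^I$ is contained in a simple $\widetilde H$-module whose parameter lifts that of $\pi$. The same holds for each twist $\pi_X$. So $\pi_X^I$ is a subquotient of the corresponding standard module, which suffices for §5.1.

It remains to check that $\mathcal H^{\ge a}\pi^I\ne0$. The two-sided ideal $\widetilde{\mathcal H}^{\ge a}$ acts nontrivially on the simple module containing $\pi^I$, so it kills no nonzero vector. Hence $C_w\pi^I\ne0$ for some $w\in\widetilde W$ with $\mathbf a(w)\ge a$. Left multiplication by an element of length zero moves $w$ into $W$ and preserves both properties. Section 5.1 now applies, and Theorem A holds for every $G$. ∎
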